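\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\w}{\wedge}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\begin{document}
\title[Bifurcation of dDT connections]{Bifurcation of deformed Donaldson--Thomas connections on a compact manifold with holonomy $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
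Deformed Donaldson--Thomas (dDT) connections are the $G_2$ counterparts of deformed Hermitian Yang--Mills connections. The latter are always unobstructed, and unique up to closed 1-forms.

We show that both properties fail for dDT connections on compact manifolds with holonomy $G_2$. We construct a simply connected example with a line bundle on which the large radius dDT connection can be continued, as the metric is scaled down, until it becomes obstructed. Two more dDT connections branch off there. For an open interval of scales the moduli space is disconnected, and the Dirac--Born--Infeld functional has at least three inequivalent global minimizers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a 7-manifold with a $G_2$-structure $\varphi$, put $\psi=*\varphi$, and let $L\to X$ be a Hermitian line bundle. A Hermitian connection with curvature $\sqrt{-1}F$ is a \emph{deformed Donaldson--Thomas (dDT) connection} if
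\begin{equation}\label{dDT}
F\w\psi-\frac16F^3=0 .
\end{equation}
We write $\Mm_{G_2}$ for the set of gauge equivalence classes of solutions.

\subsection*{Background}
Lee and Leung \cite{LL} obtained \eqref{dDT} as the mirror of the equations for associative and coassociative cycles. Its deformation theory is due to Kawai and Yamamoto \cite{KY1}. For compact $X$ with $d\psi=0$, they attach an obstruction space $H^2(\#_\n)$ to each dDT connection $\n$. They show that if it vanishes, the component of $\Mm_{G_2}$ through $\n$ is a torus of dimension $b^1(X)$. They also suggest counting dDT connections to get invariants of $G_2$-manifolds.

For torsion-free $\varphi$, dDT connections are global minimizers of the Dirac--Born--Infeld functional $\int_X\sqrt{\det(1+F^\sharp)}$, and on a flat bundle they are flat \cite{KY2}. If the holonomy is $G_2$, Kawai \cite{Ka} showed that every line bundle has an unobstructed dDT connection for $\varphi_r=r^3\varphi$ when $r$ is large.

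\subsection*{Motivation}
On a compact K\"ahler manifold, the moduli space of deformed Hermitian Yang--Mills (dHYM) connections is empty or a single torus, and there are no obstructions \cite[Theorem 1.2]{KY1}. This rests on the uniqueness theorem of Jacob and Yau \cite{JY}. The same holds for abelian $G_2$-instantons on compact torsion-free $G_2$-manifolds. It is natural to ask whether it holds for $\Mm_{G_2}$. For holonomy $G_2$, this would mean that $\Mm_{G_2}$ has at most one point.

Lotay and Oliveira \cite{LO} found obstructed dDT connections, disconnected moduli spaces and bifurcations for coclosed $G_2$-structures on 3-Sasakian manifolds. Their structures have nonzero torsion, and the phenomena appear already on the trivial bundle, where \cite{KY2} excludes them in the torsion-free case. The torsion-free examples of Fowdar \cite{Fo} are noncompact. To our knowledge, the question has been open for compact manifolds with holonomy $G_2$, which is the case relevant to mirror symmetry and to counting.

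\subsection*{Main results and implications}
We answer it in the negative.

\begin{theorem}\label{main}
There exist a compact simply connected 7-manifold $X$, a torsion-free $G_2$-structure $\varphi$ with holonomy $G_2$, a Hermitian line bundle $L\to X$, numbers $0<r_1<r_*$, and a real analytic family $\{\n_r\}_{r\ge r_1}$ of dDT connections of $L$ for $\varphi_r=r^3\varphi$, with the following properties.
\begin{enumerate}
\item As $r\to\infty$, $\n_r$ converges to the $G_2$-instanton of $L$. For all but finitely many $r$, we have $H^2(\#_{\n_r})=\{0\}$.
\item The connection $\n_{r_*}$ is obstructed: $H^2(\#_{\n_{r_*}})\ne\{0\}$.
\item For all $r$ in an open interval with endpoint $r_*$, there are two more dDT connections $\n_r^\pm$ of $L$ for $\varphi_r$, which tend to $\n_{r_*}$ as $r\to r_*$. The curvatures of $\n_r,\n_r^+,\n_r^-$ are distinct, and $\Mm_{G_2}$ is disconnected.
\end{enumerate}
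An automorphism of $(X,\varphi)$ fixes the curvature of $\n_r$ and exchanges those of $\n_r^\pm$.
\end{theorem}

Combining this with \cite[Sections 5 and 7]{KY2} gives the following.

\begin{corollary}
For $r$ as in (3), the Dirac--Born--Infeld functional of $L$ has at least three global minimizers modulo gauge. The moduli space of ${\rm Spin}(7)$-dDT connections on the pullback of $L$ to $S^1\times X$ is disconnected.
\end{corollary}

Thus the Jacob--Yau theorem has no analogue for holonomy $G_2$, and any count of dDT connections must deal with degenerate solutions and with the birth of new ones. We do not claim that the three connections exhaust $\Mm_{G_2}$.

\subsection*{Ideas used in the proof}
We glue two products of a 3-torus with an asymptotically cylindrical hyperk\"ahler 4-manifold along a neck of length $D$, so that the two 3-tori are transverse. This is a stretched Kummer construction, as in \cite{Jo,KN,GN}. On the first half $T^3\times Z_1$, every multiple $k\nu$ of a closed anti-self-dual form solves \eqref{dDT}. We take $\nu$ to decay so fast that $k$ can be exponentially large in $D$.

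The tail of the metric of $Z_1$ is reflected by the second half and returns with amplitude $e^{-2D}$. This tilts the tori away from being associative. As a result, the linearized equation on the first half converts a certain incoming wave into an outgoing one, with a factor of order $k^2e^{-2D}$. The second half converts it back. The wave decays at a small rate $\mu$, so the round trip multiplies it by a constant times $k^2e^{-2D}e^{-2\mu D}$. A kernel appears when this factor is 1. The quartic term of the Chern--Simons functional on that kernel comes mainly from the second half, where we compute it.

The main analytic difficulty is that $\nu$ may vanish, so that the linearized operator is far from uniformly elliptic. We handle this with a variable length scale borrowed from Shen's work on Schr\"odinger operators \cite{Sh}.

\subsection*{Organization of this paper}
Section \ref{sec:halves} describes the two halves and the reflection of waves. Section \ref{sec:metric} constructs the metric. Section \ref{sec:linear} contains the linear estimates, and Section \ref{sec:bif} proves Theorem \ref{main}. Appendix \ref{app:ALH} constructs the 4-manifolds, and Appendix \ref{app:not} lists the notation. We use the Fredholm theory and asymptotic expansions on manifolds with cylindrical ends \cite{LM} throughout.

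\section{The two halves}\label{sec:halves}
In this section, we introduce the building blocks of $X$. Fix $\mu=10^{-4}$ and $N=100$. For a large parameter $D$, set
\[
\delta=e^{-D},\qquad K=e^{\mu D}.
\]
We write $i=\sqrt{-1}$, $\Delta=d^*d$ and $d^c=i(\bar\p-\p)$. Expansions on cylindrical ends hold with all derivatives.

\subsection{Definition of the halves}
On $\R^4$ with coordinates $(\rho,y^1,y^2,y^3)$, let $\om_1=d\rho\w dy^1+dy^{23}$, and define $\om_2,\om_3$ by cyclic permutation. For this or any other hyperk\"ahler triple,
\begin{equation}\label{prod}
\varphi=dx^{123}-\sum_jdx^j\w\om_j,\quad
\psi=\tfrac12\om_1^2-dx^{23}\w\om_1-dx^{31}\w\om_2-dx^{12}\w\om_3
\end{equation}
is a torsion-free $G_2$-structure on the product with $\R^3$. Denote the flat one by $\varphi_0,\psi_0$. With $z^j=x^j+iy^j$, we have $\varphi_0=d\rho\w\sum dx^j\w dy^j+\Re dz^{123}$. Hence $\varphi_0$ has the same form in the coordinates
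\[
\rho'=D-\rho,\quad x'^1=y^1,\quad y'^1=x^1,\quad
x'^j=\frac{x^j-y^j}{\sqrt2},\quad y'^j=-\frac{x^j+y^j}{\sqrt2}\quad(j=2,3).
\]

Define $T^6=T\times T_y$ by giving $y^1$ the period $2\pi/\mu$, giving $x^2,y^2$ the period $2\pi$, and giving $x^1,x^3,y^3$ the period $2\pi/N$. Then also $T^6=(T'\times T_{y'})/\Z_2^2$. Here $x'^j$ and $y'^j$ have $\sqrt2$ times the period of $x^j$ for $j=2,3$, and the generators of $\Z_2^2$ shift $x'^j$ and $y'^j$ simultaneously by half a period.

Let $Z_1$ be the minimal resolution of $(\R\times T_y)/\pm1$ for the complex coordinates
\[
\zeta=\rho+iy^1,\qquad w=y^2+iy^3 .
\]
Let $Z_2$ be that of $(\R\times T_{y'})/\pm1$ for the coordinates $\rho'+iy'^2$, $y'^3+iy'^1$. On $Z_1$ we keep the forms $\om_2,\om_3$ and replace $\om_1$ by a Ricci-flat K\"ahler form with the same volume form. On $Z_2$ we do the same with $\om_2$. Then \eqref{prod} defines torsion-free $G_2$-structures $\varphi_j,\psi_j$ on
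\[
M_1=T\times Z_1,\qquad M_2=(T'\times Z_2)/\Z_2^2 .
\]
Both have one cylindrical end with cross-section $T^6$, along which $\rho$, respectively $\rho'$, tends to $+\infty$.

Consider the commuting involutions
\begin{gather*}
\tau_1:y^1\mapsto y^1+\pi/\mu,\qquad \tau_2:(z^1,z^3)\mapsto(-z^1,-z^3),\\
\tau_3:(x^3,y^3)\mapsto(x^3-\pi/N,\ y^3+\pi/N).
\end{gather*}
They preserve $\varphi_0$ and extend to $M_1$ and $M_2$. On $M_2$, the maps $\tau_1,\tau_3$ are translations of $T'$. Let $\Om_0$ and $\Om_1$ be the spaces of forms on which $(\tau_1,\tau_2,\tau_3)$ acts by the signs $(+,-,-)$ and $(-,+,+)$, respectively. On $T^6$, all frequencies of forms in $\Om_0$ are at least $N$, and all frequencies in $\Om_1$ are at least $\mu$.

The function $g=2\cosh\mu\zeta$ is holomorphic on $Z_1$. We prove the following in Appendix \ref{app:ALH}.

\begin{proposition}\label{ALH}
The metrics can be chosen so that $\varphi_1,\varphi_2$ are invariant under $\tau_1,\tau_2,\tau_3$ and the following hold.
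\begin{enumerate}
\item On the end of $Z_1$, the form $\om_1$ differs from the flat one by
\[
dd^c\Big(\sum_pc_pE_p+O(\rho e^{-2\rho})\Big),\qquad E_p=e^{-|p|\rho+ip\cdot y},
\]
where $p=(2j\mu,\pm1,0)$, $j\in\Z$, $|p|<2$. The coefficients $c_{(0,\pm1,0)}$ are equal to a real number $c_*\neq0$.
\item There are closed anti-self-dual forms $\nu_+,\nu_-\in\Om_0$ on $Z_1$ with periods in $2\pi\Z$. On the end, $\nu_\pm=dd^cO(e^{-N\rho})$, and $e^{N\rho}|\nu_\pm|$ has a positive limit.
\item There is an invariant harmonic function $U=\cosh\rho\cos y^2+O(e^{\mu\rho/2})$ on $Z_1$ with this property. Let $\chi_\nu$ be the decaying solution of $dd^c\chi_\nu\w\om_1=\nu\w dd^cU$, and put
\[
Q(\nu)=\int_{Z_1}\chi_\nu\,\nu\w dd^c|g|^2 .
\]
Then $Q(\nu_+)Q(\nu_-)<0$.
\item The metric of $Z_2$ is invariant under all half-period translations, and $\varphi_2=\varphi_0+dO(e^{-N\rho'})$ on the end. The solution of $(\Delta+\mu^2)v=0$ on $Z_2$ with $v-e^{\mu\rho'}\to0$ satisfies
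\[
\int_{Z_2}v^2\big((dd_2^cv)^2+(dd_3^cv)^2\big)\ne0,
\]
where $d^c_j$ refers to the complex structure with K\"ahler form $\om_j$.
\end{enumerate}
\end{proposition}

These metrics are fixed from now on. Constants may depend on them, but not on $D$.

\subsection{Reflection of functions}
The next lemma says that $Z_2$ scatters forward, which the flat orbifold does not do.

\begin{lemma}\label{scatter}
Let $\sigma\in\{0,\pm1/\sqrt2\}$, $|\sigma|<\lambda<2$ and $v_0=2\cosh(\lambda\rho'+i\sigma y'^2)$. Let $v$ solve $(\Delta+\lambda^2-\sigma^2)v=0$ on $Z_2$ with $v-v_0\to0$. Then
\[
v=v_0+e^{-\lambda\rho'}\big(Se^{i\sigma y'^2}+S'e^{-i\sigma y'^2}\big)+O\big(e^{-\sqrt{\lambda^2+2}\,\rho'}\big),
\]
where we put $S'=0$ if $\sigma=0$. Moreover, $S>0$.
\end{lemma}

\begin{proof}
The operator is positive, so $v$ exists and is unique. It has the same parities as $v_0$ under half-period translations, which gives the expansion. Put $v_1=v-v_0$, and let $\mathcal E$ be the Hermitian form of the operator.

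The function $v_0$ is pulled back from the base of the elliptic fibration defined by $\zeta'=\rho'+iy'^2$. For two such functions, $\mathcal E$ depends only on the volume form and on the area of the fibres. Both agree with those of the flat orbifold, where $v_0$ solves the equation. Hence $\mathcal E(v_0,\eta v_0)=0$ for every cutoff function $\eta(\rho')$, and so $\mathcal E(v_1,\eta v_0)=0$. It follows that
\[
\mathcal E(v_1,\eta v_1)=\overline{\mathcal E(v_1,\eta v_0)}-\mathcal E(v_0,\eta v_1)=\int\eta'\,(v_0\,\p_{\rho'}\bar v_1-\bar v_1\,\p_{\rho'}v_0).
\]
Moving the cutoff to infinity gives $\mathcal E(v_1,v_1)=2\lambda\bar S\,{\rm Vol}(T_{y'})$.

Along an exceptional curve, $\zeta'^2$ is generically a local coordinate, and the expansion of $v_0$ contains $\frac12(\lambda^2-\sigma^2)|\zeta'^2|$. So $v_0$ is locally Lipschitz but not smooth. Therefore $v_1\ne0$ and $S>0$.
\end{proof}

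Let $p=(p_1,p_2,0)$ with $p_2\in\{0,\pm1\}$ and $0<|p|<2$. Take $\lambda=|p|$, $\sigma=-p_2/\sqrt2$, and put $u_p=\delta^{|p|}e^{i(p_1x'^1+\sigma x'^2)}v$. This is a harmonic function on $M_2$ with $u_p=E_p+O(\delta^{2|p|}e^{|p|\rho})$. There are constants $S_0,S_1>0$ such that
\begin{align}
u_{(\mu,0,0)}&=e^{-\mu\bar\zeta}+S_0K^{-2}e^{\mu\zeta}+O(K^{-1}e^{-\rho'}),\label{u0}\\
u_{(0,1,0)}&=e^{-\rho+iy^2}+\delta^2e^\rho\big(S_1e^{iy^2}+(1+S')e^{-ix^2}\big)+O(\delta e^{-\sqrt3\rho'}).\label{u1}
\end{align}

\subsection{Reflection of instantons and of $G_2$-structures}
Let $e$ be a parallel complex vector field for a torsion-free $G_2$-structure. Let $u$ be a harmonic function invariant under $e$ and $\bar e$. Put
\[
\alpha_e(u)=(e\times\n u)^\flat,\qquad \Xi_e(u)=e^\flat\w d\alpha_e(u).
\]
If $e$ is a real unit vector, the structure is locally the product of a line and a Calabi--Yau 3-fold, on which $d\alpha_e(u)=dd^cu$ is primitive. Hence $d\alpha_e(u)\w\psi=0$, and $\Xi_e(u)$ is an infinitesimal torsion-free deformation of $\varphi$ which changes $\psi$ by
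\begin{equation}\label{dotpsi}
i(e)\varphi\w d\alpha_e(u).
\end{equation}
By polarization, this remains true for complex $e$. For $\varphi_0$ and cyclic $(j,l,m)$, we have
\begin{gather*}
\p_{y^j}\times\p_\rho=\p_{x^j},\qquad \p_{x^j}\times\p_\rho=-\p_{y^j},\qquad \p_{y^j}\times\p_{y^l}=-\p_{x^m},\\
\p_{x^j}\times\p_{y^l}=-\p_{y^m},\qquad\p_{x^l}\times\p_{y^j}=\p_{y^m}.
\end{gather*}

Take $e=\sqrt2(\p_{x'^2}+i\p_{x'^3})$ and set $A=\frac K{2\mu}\Re\alpha_e(u_{(\mu,0,0)})$. This 1-form on $M_2$ lies in $\Om_1$, is independent of $D$, and satisfies $dA\w\psi_2=0$. By \eqref{u0},
\begin{equation}\label{A}
A=\Re\big(Ke^{-\mu\bar\zeta}dw-S_0K^{-1}e^{\mu\zeta}(dx^2+idx^3)\big)+O(e^{-\rho'}).
\end{equation}

\begin{lemma}\label{quartic}
The integral $\int_{M_2}A\w(dA)^3$ converges exponentially and is nonzero.
\end{lemma}

\begin{proof}
The main term of \eqref{A} does not involve $dx^1$, which gives convergence. Put $t=\mu x'^1$, $\theta=\cos t\,dx'^2-\sin t\,dx'^3$ and $d^c_t=\cos t\,d^c_2-\sin t\,d^c_3$. Then $A$ is a nonzero multiple of $d^c_tv+\mu v\theta$, with $v$ as in Proposition \ref{ALH} (4). Only the terms quadratic in $v\theta$ contribute. After integration by parts, they give a nonzero multiple of $\int v^2\,\theta\w d\theta\w(dd^c_tv)^2$. Now integrate over $t$ and use Proposition \ref{ALH} (4).
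\end{proof}

\begin{lemma}\label{polar}
Let $p$ be as in Proposition \ref{ALH} (1). There are a complex vector $e_p\perp p$ tangent to $T'$ and a constant vector $V_p$ such that, on the flat cylinder,
\[
\Xi_{\p_{x^1}}(E_p)=\Xi_{e_p}(E_p)+\mathcal L_{E_pV_p}\varphi_0 .
\]
For $p=(0,1,0)$, we have $e_p=-\p_{y^1}-i(\p_{x^3}-\p_{y^3})$.
\end{lemma}

\begin{proof}
Put $n=-|p|\p_\rho+ip$, and consider the map $e\mapsto e\times n$ mod $n$ on vectors orthogonal to $\p_\rho$ and $p$. It kills $\p_\rho\times p$. On the remaining four dimensions, it is a multiple of $I+iJ$ for anticommuting complex structures $I,J$. So it has rank 2.

Let $p'\neq0$ be the component of $p$ along $T'$. If $e\perp p$ is tangent to $T'$, the components of $e\times n$ and $n$ along $T'$ are $ie\times p'$ and $ip'$. Hence the map is injective on the 2-plane of such $e$, and there is a unique $e_p$ in it with $e_p\times n\equiv\p_{x^1}\times n$. The table of cross products gives the stated value.

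The deformation $\Xi_e(E_p)$ changes the metric by $\big((e\cdot e)\,n^{\otimes2}+(e\times n)^{\otimes2}\big)E_p$. So the changes for $\p_{x^1}$ and $e_p$ differ by a Lie derivative along some $E_pV_p$. What remains is an infinitesimal torsion-free deformation fixing the metric. It has the form $i(Y)\psi_0$ with $Y$ parallel. Since $Y$ is also $E_p$ times a constant vector, it vanishes.
\end{proof}

\section{The compact $G_2$-manifold}\label{sec:metric}
In this section, we glue the halves and determine how far the tori $T$ are from being associative. Let $X$ be the union of
\[
X_1=\{\rho\le D-1\}\subset M_1,\qquad X_2=\{\rho'\le D-1\}\subset M_2
\]
along $[1,D-1]\times T^6$, and put $Y=\{\rho\le D/10\}$. The $Z_j$ are simply connected, and the lattices of $T_y$ and $T_{y'}$ generate that of $T^6$. By van Kampen's theorem, $X$ is simply connected. So every torsion-free $G_2$-structure on $X$ has holonomy $G_2$ \cite[Proposition 10.2.2]{Jo}, and every closed 6-form is exact.

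We use the following conventions.
\begin{itemize}
\item On $X_1$, $\beta_{j,l}$ is the component of a form $\beta$ of degree $j$ along $Z_1$ and degree $l$ along $T$. Its average over $T$ is $\la\beta\ra$, and $\beta^\circ=\beta-\la\beta\ra$.
\item To \emph{cut off at $R$} means to multiply by a standard function of $\rho$ that passes between $0$ and $1$ within unit distance of $R$.
\item We write $P\lesssim P'$ if, for every $\varepsilon>0$, we have $P\le\delta^{-\varepsilon}P'+\delta^{1/\varepsilon}$ for all large $D$.
\item A family of tensors depending on $D$ is \emph{moderate} if each $C^j$ norm is bounded by a power of $1/\delta$.
\end{itemize}
The inequality $\|u\|_{C^\alpha}\le2s^{-\alpha}\|u\|_{C^0}+Cs^{1-\alpha}\|u\|_{C^1}$, with $s$ a large power of $\delta$ and $\alpha$ small, has the following consequence. For moderate tensors, a Schauder estimate valid for all small $\alpha$ remains true with the $C^0$ norm on the right and $\lesssim$ in place of $\le$. We refer to this as \emph{interpolation}.

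\begin{proposition}\label{metric}
For large $D$, there is a torsion-free $G_2$-structure $\varphi$ on $X$, invariant under $\tau_1,\tau_2,\tau_3$, such that for all $j$,
\begin{equation}\label{close}
|\n^j(\varphi-\varphi_1)|\lesssim\delta^2e^\rho+e^{-N\rho'}\ \text{on }X_1,\qquad
|\n^j(\varphi-\varphi_2)|\lesssim e^{-\rho}\ \text{on }X_2 .
\end{equation}
On $Y$, we have $\psi_{1,3}=\varpi\w dx^{123}+O(\delta^3)$, where $\varpi$ is a closed 1-form pulled back from $Z_1$, and
\begin{equation}\label{tilt}
|\delta^{-2}\varpi-C_1dU|\le o(1)\,e^{2\rho}\quad\text{as }D\to\infty,\qquad C_1=8c_*S_1\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an approximate solution.} On the neck, write
\[
\varphi_1=\varphi_0+\vartheta+d\sigma_1,\qquad\varphi_2=\varphi_0+d\sigma_2,\qquad\vartheta=\sum c_p\,\Xi_{\p_{x^1}}(E_p),
\]
with $\sigma_1=O(\rho e^{-2\rho})$ and $\sigma_2=O(e^{-N\rho'})$. On $M_2$, put
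\[
\dot\varphi=\sum c_p\big(\Xi_{e_p}(u_p)+\mathcal L_{E_pV_p}\varphi_2\big),
\]
where the vector fields are cut off in $\{\rho'<1\}$. This is an invariant infinitesimal torsion-free deformation of $\varphi_2$. By Lemma \ref{polar}, $\dot\varphi=\vartheta+d\sigma_3$ on the neck, with $\sigma_3=O(\delta^2e^\rho)$. Thus
\[
\varphi'=\varphi_1+d(\sigma_2+\sigma_3)=\varphi_2+\dot\varphi+d\sigma_1
\]
on the neck. Cutting off $\sigma_2+\sigma_3$ at $2$ and $\sigma_1$ at $D-2$ extends $\varphi'$ to a closed $G_2$-structure on $X$. The terms cut off are $\lesssim\delta^2$ there.

Let $\Theta(\phi)=*_\phi\phi$, and let $\Theta'_j$ be its derivative at $\varphi_j$. The 4-form
\[
\psi'=\psi_1+\psi_2-\psi_0+\Theta_2'\dot\varphi-\Theta_0'\vartheta
\]
on the neck is closed. By Taylor's formula, $|\Theta(\varphi')-\psi'|$ is bounded by a multiple of
\[
\big(e^{-2\rho}+|d\sigma_1|\big)|d\sigma_2|+e^{-\rho}|d\sigma_3|+|d\sigma_3|^2\lesssim\delta^2 .
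\]
Near the two ends of the neck, $\psi'$ differs from $\psi_1$, respectively $\psi_2+\Theta_2'\dot\varphi$, by closed forms of size $\lesssim\delta^2$. These are exact, since each of their summands either decays along a half-cylinder or has nonzero frequency along $T'$. So $\psi'$ extends to a closed invariant form on $X$ such that $\varsigma=*(\Theta(\varphi')-\psi')$ and its derivatives are $\lesssim\delta^2$.

\emph{Step 2: perturbation.} We use \cite[Theorem 10.3.7]{Jo}, which is restated in \cite[Section 3.1]{KN}. It says that if $d^*\varsigma=d^*\varphi'$, and $\varsigma$ and an exact 3-form $\gamma$ are $C^0$-small and satisfy
\[
d^*\gamma=d^*\big(\varsigma+\tfrac13\la\gamma,\varphi'\ra\varsigma\big)+*d\mathcal Q(\gamma),
\]
then $\varphi'+\gamma$ is torsion-free. Here $-\mathcal Q$ is the nonlinear part of $\Theta$ at $\varphi'$.

The orthogonal projection $\Pi$ onto exact forms satisfies $d\Pi=0$ and $d^*\Pi=d^*$. As the geometry is bounded, $\Pi$ is bounded on each Sobolev space $H^m$, uniformly in $D$. The volume is $O(D)$. So the contraction principle in $H^m$, $m\ge4$, gives an invariant solution with $\|\gamma\|_{H^m}\lesssim\delta^2$. It is smooth by elliptic regularity, and $\varphi=\varphi'+\gamma$ satisfies \eqref{close}.

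\emph{Step 3: the form $\varpi$.} Define $\varpi$ by $\la\psi_{1,3}\ra=\varpi\w dx^{123}$. It is closed because $\psi$ is closed. Likewise, the forms $\la\varphi_{3,0}\ra$ and $\alpha_1,\alpha_2,\alpha_3$ are closed, where $\la\varphi_{1,2}\ra=\alpha_1\w dx^{23}+\alpha_2\w dx^{31}+\alpha_3\w dx^{12}$. The map $\Theta_1'$ is equivariant under the group ${\rm SO}(4)\subset G_2$ preserving the splitting. By Schur's lemma, $*\varpi$ is to first order a constant linear combination of the closed forms $\la\varphi_{3,0}\ra$ and $\sum\alpha_j\w\om_j$. Hence $d^*\varpi$ and its derivatives are $\lesssim\delta^4e^{2\rho}$ on $Y$.

Put $R=\mu^2D$. For $\rho\le R$, the only part of $\varphi-\varphi_1$ that is not $\lesssim\delta^2$ comes from the terms $\delta^2e^\rho$ in \eqref{u1} and their conjugates. Indeed, the other $p$ satisfy $|p|\ge1+\mu^2$. The term with $e^{-ix^2}$ has average zero. Write $e_{(0,1,0)}=e_x+e_y$ for the components along $T$ and $T_y$, and put $n'=\p_\rho+i\p_{y^2}$. For $u=e^{\rho+iy^2}$, the $(1,3)$-component of \eqref{dotpsi} is
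\[
\big(e_x\cdot(e_y\times n')\big)\,du\w dx^{123}=2\,du\w dx^{123}.
\]
Therefore $\varpi'=\delta^{-2}\varpi-C_1dU$ and its derivatives are $O(e^{\mu R/2})$ for $\rho\le R$.

A harmonic function on $Z_1$ of growth $O(e^{3\mu\rho/4})$ is asymptotically affine in $\rho$, so it is constant by Stokes' theorem. As $H^1(Z_1)=0$, the operator $d+d^*$ on 1-forms is injective with closed range for the weight $e^{3\mu\rho/4}$. Applying the resulting estimate to $\varpi'$ cut off at $R$ gives $|\varpi'|\le Ce^{-\mu R/4}e^{3\mu\rho/4}$ for $\rho\le R-1$. On the rest of $Y$, we have $|\varpi'|\lesssim e^\rho$. This proves \eqref{tilt}.

\emph{Step 4: a change of coordinates.} For a vector field $V$ on $M_1$ tangent to $Z_1$, we have $(\mathcal L_V\psi_1)_{1,3}=\pm\sum\p_{x^j}(i(V)\om_j)\w dx^{123}$. This is the Dirac operator of $T$, which is invertible on sections of average zero. So we can solve $(\mathcal L_V\psi_1)_{1,3}=-\psi^\circ_{1,3}$ with $|\n^jV|\lesssim\delta^2e^\rho$. Cut off $V$ at $D/2$ and pull $\varphi$ back by its time-one flow. This preserves \eqref{close}, and now $\psi_{1,3}-\varpi\w dx^{123}$ is $\lesssim\delta^4e^{2\rho}$ on $Y$.
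\end{proof}

\section{Linear estimates}\label{sec:linear}
In this section, we estimate the linearization of \eqref{dDT} at a large multiple of $\nu\in\{\nu_+,\nu_-\}$. Let
\[
0\le k\le k_1=\kappa_1K/\delta,
\]
where $\nu$ and the constant $\kappa_1$ will be chosen in Subsection \ref{sec:cross}. All estimates are uniform in $k$. Cutting off the potential of $\nu$ gives a closed form $\hat\nu\in\Om_0$ supported in $Y$ with $\hat\nu-\nu=O(\delta^{10})$. Set
\[
f=1+\tfrac12k^2|\nu|^2,\quad \psi_f=\psi_1-\tfrac12k^2\nu^2=\psi_1+(f-1)\,{\rm vol}_{Z_1},\quad\tilde\psi=\psi-\tfrac12k^2\hat\nu^2 .
\]
The form $\psi_f$ is a $G_2$-structure with metric $g_f=f^{1/2}g_{Z_1}+f^{-1/2}g_T$.

\subsection{Estimates on the product}
Let $\sigma\in\{0,0.9\}$, and write $\|u\|_{\alpha,\sigma}=\|e^{-\sigma\rho}u\|_{C^\alpha}$.

\begin{lemma}\label{scalar}
Let $\lambda\ge0.95$ and $V=\lambda^2f$. The solution $u=O(e^{\sigma\rho})$ of $(\Delta+V)u=d^*\eta+V^{1/2}h$ on $Z_1$ satisfies
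\[
\|du\|_{0,\sigma}+\|V^{1/2}u\|_{0,\sigma}\le C_\alpha\big(\|\eta\|_{\alpha,\sigma}+\|h\|_{0,\sigma}\big),
\]
with $C_\alpha$ independent of $k$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $H$ be the sum of the norms on the right. The function $u_0=(\Delta+1)^{-1}d^*\eta$ satisfies $\|u_0\|_{0,\sigma}\le CH$, so $|(\Delta+V)(u-u_0)|\le CHVe^{\sigma\rho}$. Comparing with a positive solution of $(\Delta+\sigma^2)v=0$ of growth $e^{\sigma\rho}$, we get $\|u\|_{0,\sigma}\le CH$.

Let $r(y)$ be the largest $r\le1$ with $r^2\sup_{B_r(y)}V\le1$. This function is 1-Lipschitz, and $V^{1/2}\le1/r$. By interior estimates on the balls $B_{r(y)}(y)$, it suffices to prove $\|u/r\|_{0,\sigma}\le CH$. If this fails, there is a sequence of examples with $\|u/r\|_{0,\sigma}=1$ and $H\to0$. Take points $y$ where the supremum is attained up to a factor 2. By the first paragraph, $r=r(y)\to0$.

The form $\nu$ is real analytic and is comparable to $e^{-N\rho}$ at infinity. Hence there are $J$ and $C$, independent of $k$ and $y$, with
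\[
\sup_{B_1(y)}|\n^{J+1}f|\le C\sum_{j\le J}|\n^jf(y)| .
\]
Rescale the metric about $y$ by $1/r$. Then $r^2V$ has supremum 1 on the unit ball, so by Taylor's formula it subconverges to a nonzero polynomial $P\ge0$ on $\R^4$. The functions $e^{-\sigma\rho(y)}u/r$ subconverge to a nonzero solution of $(\Delta+P)u=0$ of at most linear growth.

The supremum of $P$ on unit cubes is bounded below, so $\int u^2\le C\int(|du|^2+Pu^2)$ on each of them, uniformly. With Caccioppoli's inequality, this gives $\int_{B_R}u^2\le CR^{-2}\int_{B_{2R}}u^2$ for large $R$. Iteration gives $u=0$, a contradiction.
\end{proof}

The Dirac operator $\Dd(a,s)=(*(da\w\psi_1)+ds,\,d^*a)$ of $M_1$ acts on sections of $V_0\oplus V_1$, where $V_0=\R\oplus T^*T$ is trivial and $V_1=T^*Z_1$. Write $\Dd=\Dd_T+\Dd_Z$ according to the direction of differentiation. The two parts anticommute and square to the Laplacians of the factors. The operator $\Dd_T$ preserves $V_0$ and $V_1$, and $\Dd_Z$ exchanges them. For $\chi\in V_0$ and $b\in V_1$, put
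\[
\Dd_f(\chi,b)=(f\Dd_T\chi+\Dd_Zb,\ \Dd_Z\chi+\Dd_Tb).
\]
For a 1-form $a=\chi+b$, the components of $\Dd_fa$ are $*(da\w\psi_f)$ and $d_Z^*b+fd_T^*\chi$.

\begin{lemma}\label{product}
Let $a=\chi+b$ have compact support in $M_1$, with $\la a\ra=0$ and $\Dd_fa=(h,h')$. Then
\[
\big\|\,|a|+|\n_Z\chi|+f^{1/2}|\n_T\chi|\,\big\|_{0,\sigma}\le C_\alpha\big(\|f^{-1/2}h\|_{\alpha,\sigma}+\|h'\|_{\alpha,\sigma}\big).
\]
\end{lemma}

\begin{proof}
Since $f$ commutes with $\Dd_T$, we have the scalar equations
\[
(\Delta_Z+f\Delta_T)\chi=\Dd_Zh'+\Dd_Th .
\]
Expand in Fourier series on $T$. The nonzero frequencies satisfy $|p|\ge1$. The map $(f^{-1/2}h,h')\mapsto(\n_Z\chi,f^{1/2}\n_T\chi)$ is a multiplier $m(p)$ built from $G_p=(\Delta_Z+|p|^2f)^{-1}$. By Lemma \ref{scalar}, $m(p)$ is bounded from weighted $C^{\alpha/2}(Z_1)$ to weighted $C^0(Z_1)$, uniformly for real $|p|\geq0.95$. Since $\p G_p/\p p_j=-2G_p\,p_jf\,G_p$, the same lemma gives $\|\p^l_pm\|\le C|p|^{-l}$.

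So the part of $m$ with $|p|\approx2^n$ is convolution on $T$ with a kernel of uniformly bounded $L^1$ norm. The corresponding part of the data is $O(2^{-n\alpha/2})$ in weighted $C^{\alpha/2}(Z_1)$, uniformly on $T$. Summing over $n$ bounds the derivatives of $\chi$, and hence $\chi$. Finally, $\Dd_Tb=h'-\Dd_Z\chi$ bounds $b$.
\end{proof}

Next we treat $T$-invariant forms. Put
\[
G=\Re\big(g\,(dx^2+idx^3)\big)\in\Om_1 .
\]
Since $g$ is holomorphic, $dG\w\psi_1=0$.

\begin{lemma}\label{fourdim}
Let $P$ be a moderate closed $T$-invariant 6-form supported in $Y$.
\begin{enumerate}
\item If $P\in\Om_0$ and $|P|\le Be^{-N\rho/2}$, there is a $T$-invariant $a\in\Om_0$ on $M_1$ with $da\w\psi_1=P$, $|a|\le CBe^{-N\rho/2}$ and $|da|\lesssim Be^{-N\rho/2}$. If $P=P_{4,2}$, then $a=a_{1,0}$. If $P=P_{3,3}$, then $a=a_{0,1}$.
\item If $P=P_{4,2}\in\Om_1$ and $|P|\le Be^{-\rho}$, there is $b\in\Om_1$ on $Z_1$ with $db\w\psi_1=P$ and
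\[
b=\ell(P)\Re(e^{-\mu\bar\zeta}dw)+b',\qquad|b'|+|db'|\lesssim Be^{-3\mu\rho}
\]
on the end. On the rest of $Z_1$, $|b|+|db|\lesssim B$. Here $\ell(P)=C_2\int P\w G$ for a constant $C_2\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are no decaying harmonic functions or 1-forms on the Ricci-flat manifold $Z_1$. So $\Dd_Z$ is invertible on $\Om_0$ for weights of rate less than $N$, and on $\Om_1$ for weights of rate less than $\mu$. Solve $\Dd_Z(a,s)=(*P,0)$. As $dP=0$, the function $s$ is harmonic and vanishes. This and interpolation give (1).

In (2), the terms of $b$ of rate $\mu$ form a combination of $\Re(e^{-\mu\bar\zeta}dw)$ and $d\Re e^{-\mu\zeta}$, and the next rate is $3\mu$. We remove the second term by adding an exact form. By Stokes' theorem, $\int P\w G$ is the limit of $\pm\int_{T^6}b\w\psi_1\w G$ at infinity. This is a nonzero multiple of the coefficient of the first term, because $|e^{-\mu\bar\zeta}e^{\mu\zeta}|=1$.
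\end{proof}

\subsection{Estimates on $X$}
Put $\Lambda=f^{1/2}+\delta^{-2/3}e^{-N\rho/2}$, so that $\Lambda\le CK/\delta$. For a 2-form $\beta$ and a 6-form $E$ on $X_1$, define the pointwise norms
\[
[\beta]=\Lambda^{-1}|\beta_{2,0}|+|\beta_{1,1}|+f^{1/2}|\beta_{0,2}|,\qquad[E]_*=f^{-1/2}|E_{4,2}|+|E_{3,3}| .
\]
Outside $Y$ they are equivalent to the usual norms, which we use on $X\setminus X_1$. Set
\[
\|\beta\|=\sup_X\,[\beta],\qquad\|E\|_*=\sup_X\,[E]_*+\sup_{X_1}|\la E\ra| .
\]

\begin{proposition}\label{global}
Let $\beta$ be a moderate exact 2-form on $X$ in $\Om_0$ or $\Om_1$, and let $E=\beta\w\tilde\psi$. Then $\beta=da$, where
\begin{gather}
\|\beta\|+\sup|a|+\sup_{X_1}|\la\beta\ra|\lesssim\|E\|_*,\label{est1}\\
\sup_{X_1}e^{-0.9\rho}\big(|a^\circ|+[\beta^\circ]\big)\lesssim\sup_{X_1}e^{-0.9\rho}[E^\circ]_*+\delta^{0.9}\|E\|_* .\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
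Choose the primitive with $d\big({*a}+\frac12k^2|\hat\nu|^2*_1a_{0,1}\big)=0$, where $*_1$ is the Hodge star of $\varphi_1$. Assume for now that $a$ is moderate. Write $a=\chi+b$ on $X_1$. Let $\Nn$ be the supremum over $X_1$ of
\[
|a|+|\n_Z\chi|+f^{1/2}|\n_T\chi|+|\n_Tb|+\Lambda^{-1}|\n_Zb|+|\n\la a\ra|,
\]
plus the $C^1$ norm of $a$ on $X\setminus X_1$. By \eqref{close},
\begin{equation}\label{err}
|\Dd_fa-*_1E|\lesssim(\delta^2e^\rho+e^{-N\rho'})\Lambda\Nn\quad\text{on }X_1 .
\end{equation}
This is $\lesssim\delta^{1/5}\Nn$ for $\rho\le4D/5$. Likewise, for $\rho\ge D/5$ the Dirac operator of $M_2$ satisfies $|\Dd a-*E|\lesssim\delta^{1/5}\Nn$.

Let $H$ be the sum of the following quantities: the $C^\alpha$ norms of $\la\Dd_fa\ra$ and of the data in Lemma \ref{product} for $a^\circ$ with $\sigma=0$, both over $\rho\le4D/5$, and the $C^\alpha$ norm of $\Dd a$ over $\rho\ge D/5$. Split $a$ into two pieces by a partition of unity with gradient $O(1/D)$, supported in $D/4\le\rho\le3D/4$. To the first piece we apply Lemma \ref{product} and the invertibility of $\Dd_Z$. To the second we apply the invertibility of $\Dd$ on bounded sections of $\Om_0$ or $\Om_1$ over $M_2$, which holds for the same reason. The commutators are controlled by interior Schauder estimates. Therefore
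\[
\sup|a|\le C_\alpha\big(H+D^{-1}(H+\sup|a|)\big),
\]
and the last term can be absorbed. So all terms of $\Nn$, except those with $\n_Tb^\circ$ and $\n_Zb^\circ$ on $Y$, are at most $C_\alpha H$. By interpolation, they are $\lesssim B:=\|E\|_*+\delta^{1/5}\Nn$.

The equation now gives $|\Dd_Tb^\circ|\lesssim B$ and $|\Dd_Zb^\circ|\lesssim f^{1/2}B$. The first bound and the Schauder estimate on $T$ give $|\n_Tb|\lesssim B$. For the second, use the Schauder estimate on the ball of radius $1/\Lambda(y)$ about $y\in Z_1$. There $f^{1/2}\le C\Lambda(y)$, because $|df^{1/2}|\le Cke^{-N\rho}\le C\Lambda^2$. We get $|\n_Zb^\circ|\lesssim\Lambda B$. Thus $\Nn\lesssim B$, so $\Nn\lesssim\|E\|_*$, which gives \eqref{est1}.

For \eqref{est2}, cut off $a^\circ$ at $D-2$ and repeat the argument with $\sigma=0.9$ in Lemma \ref{product}. After multiplication by $e^{-0.9\rho}$, the cutoff error and the right side of \eqref{err} are both $\lesssim\delta^{0.9}\Nn$.

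It remains to see that $a$ is moderate. By local elliptic estimates, $a/(1+\sup|a|)$ is moderate. Applying \eqref{est1} to it bounds $\sup|a|$ by a power of $1/\delta$.
\end{proof}

\begin{corollary}\label{cor0}
In Proposition \ref{global}, suppose that $\beta\w\tilde\psi=E+P$ with $\beta,E,P\in\Om_0$, where $P=P_{4,2}$ and $B$ are as in Lemma \ref{fourdim} (1). Then $\|\beta\|\lesssim\|E\|_*+\delta^{2/3}B$, and $\beta$ has a primitive with $\sup|a|\lesssim\|E\|_*+B$.
\end{corollary}

\begin{proof}
Let $b$ be the solution from Lemma \ref{fourdim} (1), cut off inside $Y$. Then $\|db\|\lesssim\delta^{2/3}B$ and $|db\w\tilde\psi-P|\lesssim\delta^2B$. Apply \eqref{est1} to $\beta-db$.
\end{proof}

Finally, we record bounds for products. Put
\[
R(\beta,\gamma)=k\hat\nu\w\beta\w\gamma,\qquad R_0(\beta,\gamma)=\la R(\beta,\gamma)_{4,2}\ra .
\]
Suppose that $[\beta],[\gamma],[\gamma']\le1$ on a torus $T\times\{y\}$. Counting degrees along $Z_1$ and using $k|\hat\nu|\le Cf^{1/2}$, we find on that torus
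\begin{equation}\label{prods}
[R]_*+|R_{3,3}|\le C\delta^{-2/3},\quad|R_0|\le C\frac K\delta e^{-N\rho/2},\quad|\beta\w\gamma\w\gamma'|\le C\delta^{-4/3}.
\end{equation}
If $\beta=\beta_{1,1}$, the first bound improves to $C$ and the last to $CK/\delta$.

\section{Bifurcation of dDT connections}\label{sec:bif}
In this section, we solve \eqref{dDT} in the class $k[\hat\nu]$ and prove Theorem \ref{main}. For $F=k\hat\nu+\beta$ with $\beta$ exact, the equation reads
\begin{equation}\label{eqbeta}
\beta\w\tilde\psi=-k\hat\nu\w\psi+\tfrac12R(\beta,\beta)+\tfrac16\beta^3 .
\end{equation}
Its linearization, from exact 2-forms to exact 6-forms, is
\begin{equation}\label{lin}
L\gamma=\gamma\w(\psi-\tfrac12F^2)=\gamma\w\tilde\psi-R(\beta,\gamma)-\tfrac12\beta^2\w\gamma .
\end{equation}
At a solution, $L$ is Fredholm of index zero and its cokernel is the obstruction space \cite[Corollary 2.3, Section 3.3 and Theorem C.1]{KY1}. It is symmetric in the sense that $\int a\w L\,da'=\int a'\w L\,da$. So if $F\in\Om_0$, it has index zero on each of $\Om_0$ and $\Om_1$.

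\begin{lemma}\label{reg}
Solutions of \eqref{eqbeta} with $\|\beta\|\le\delta^{0.9}$ are moderate. For such $\beta$, a closed $\gamma$ with $\sup|\gamma|\le1$ is moderate if $L\gamma$ is.
\end{lemma}

\begin{proof}
Use the metric $g_f$ for $\rho\le D/2$, and the metric of $\varphi$ elsewhere. Then $k\hat\nu$ is bounded and $|\beta|\le C\delta^{0.9-2/3}$. Also $\tilde\psi$ is close to the 4-form of that metric. On a ball of radius $\delta^3$, rescaled to unit size, the coefficients of \eqref{eqbeta} are almost constant. Together with $d\beta=0$, the equation is therefore a small perturbation of the overdetermined elliptic system $d\beta=0$, $\pi_7\beta=0$. Interior $L^q$ and Schauder estimates bound all derivatives on the rescaled ball. The same argument applies to $L$.
\end{proof}

\subsection{The symmetric branch}
By Lemma \ref{fourdim} (1), there is $\chi=\sum\chi_jdx^j\in\Om_0$ with $\sum d\chi_j\w\om_j=k\hat\nu\w\varpi$. We cut it off inside $Y$. Then $|\chi|+|d\chi|\lesssim\delta K$.

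If $\sum d\chi_j^0\w\om_j=\nu\w dU$, then $\sum\chi_j^0\om_j-U\nu$ is closed. So its $(1,1)$-part, in the sense of complex geometry, is $dd^c$-closed. This means that $\chi_1^0=\chi_\nu$. By \eqref{tilt},
\begin{equation}\label{chi1}
\chi_1=k\delta^2\big(C_1\chi_\nu+o(1)e^{-N\rho/2}\big).
\end{equation}

\begin{proposition}\label{branch}
For large $D$, there is a real analytic family $F_k=k\hat\nu+\beta\in\Om_0$, $0\le k\le k_1$, of solutions of \eqref{dDT} with $F_0=0$ and
\begin{equation}\label{beta}
\beta=d\chi+\beta',\qquad\|\beta'\|\lesssim\delta^{5/3}K^3 .
\end{equation}
The linearization $L_k$ at $F_k$ is invertible on $\Om_0$. If $E\in\Om_0$ is exact and moderate, then $L_k\,da=E$ has a solution with $\sup|a|\lesssim K^2\|E\|_*$.
\end{proposition}

\begin{proof}
Consider any solution in $\Om_0$ with $\|\beta'\|\le\delta$. It is moderate, and $\|\beta\|\lesssim\delta K$. We apply Corollary \ref{cor0} to $\beta'$, and estimate the terms of $\beta'\w\tilde\psi$ given by \eqref{eqbeta}.

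By the choice of $\chi$ and Proposition \ref{metric}, $|(k\hat\nu\w\psi)_{3,3}+d\chi\w\tilde\psi|\lesssim\delta^2K$. Since $\nu\w\psi_1=0$, the form $(k\hat\nu\w\psi)_{4,2}$ is $\lesssim k|\hat\nu|\delta^2e^\rho+\delta^8$. Its average contributes $\delta K$ to $B$, and the rest has norm $\|\cdot\|_*\lesssim\delta^{1.9}$. By \eqref{prods}, $R_0(\beta,\beta)$ contributes $\delta K^3$ to $B$. As $R(d\chi,d\chi)=R_0(d\chi,d\chi)$, the remaining terms have norm $\lesssim\delta^{1/4}\|\beta'\|+\delta^3K^3$. This proves \eqref{beta}.

Similarly, \eqref{prods} gives for every $\gamma$
\begin{equation}\label{pert}
|R_0(\beta,\gamma)|\lesssim K^2e^{-N\rho/2}\|\gamma\|,\qquad
\big\|(R-R_0)(\beta,\gamma)+\tfrac12\beta^2\w\gamma\big\|_*\lesssim\delta^{1/4}\|\gamma\| .
\end{equation}
By \eqref{lin} and Corollary \ref{cor0}, a moderate exact $\gamma\in\Om_0$ satisfies $\|\gamma\|\lesssim\|L\gamma\|_*$ and has a primitive of size $\lesssim K^2\|L\gamma\|_*$. By Lemma \ref{reg}, we can always arrange that $\gamma$ is moderate by normalizing it. So $L$ is injective on $\Om_0$, hence invertible, with the stated bound.

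Now start from $\beta=0$ at $k=0$. The analytic implicit function theorem continues the solution as long as $\|\beta'\|\le\delta$. By \eqref{beta} this inequality stays strict, and Lemma \ref{reg} gives compactness. So the branch extends to $k_1$.
\end{proof}

\subsection{The appearance of a kernel}\label{sec:cross}
Fix a compactly supported $T$-invariant form $P_1\in\Om_1$ of bidegree $(4,2)$ with $\ell(P_1)=1$. Let $b_1$ be the corresponding solution in Lemma \ref{fourdim} (2). By \eqref{A}, the 1-forms
\[
\Phi_1=G-K^2S_0^{-1}b_1\ \text{ on }M_1,\qquad\Phi_2=-KS_0^{-1}A\ \text{ on }M_2
\]
have the same main term $\Phi_0$ on the neck, with
\[
\Phi_1-\Phi_0=O(K^2e^{-3\mu\rho}),\qquad\Phi_2-\Phi_0=O(Ke^{-\rho'}).
\]
Define $\Phi\in\Om_1$ on $X$ as $\Phi_0+(\Phi_1-\Phi_0)+(\Phi_2-\Phi_0)$, with the first difference cut off at $D-2$ and the second at $D/2$. Then
\begin{equation}\label{Phi}
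|d\Phi\w\tilde\psi+K^2S_0^{-1}P_1|\lesssim K^{-1}.
\end{equation}
Indeed, $d\Phi\w\hat\nu^2=0$ for reasons of degree. The first cutoff costs $K^{-1}$, and so does the product of $\Phi_1-\Phi_0$ with the term $e^{-N\rho'}$ in \eqref{close}. All other errors are $\lesssim K^2\delta^{1/2}$.

\begin{proposition}\label{cross}
For large $D$ and $0\le k\le k_1$, the pairs $(\gamma,t)$, with $\gamma\in\Om_1$ exact, $t\in\R$ and $L_k\gamma=tP_1$, form a line. It has a generator $(\gamma_k,t_k)$, continuous in $k$, such that
\begin{equation}\label{tk}
t_k=-K^2\big(S_0^{-1}+C_3Q(\nu)(k\delta/K)^2+o(1)\big),
\end{equation}
where $C_3\ne0$ does not depend on $\nu$. Moreover, $\gamma_k=d\Phi+db'+\gamma''$, where $b'$ is pulled back from $Z_1$ and supported in $X_1$, and
\begin{equation}\label{decomp}
|b'|+|db'|\lesssim K^2e^{-3\mu\rho},\qquad\|\gamma''\w\tilde\psi\|_*\lesssim K^{-1}.
\end{equation}
\end{proposition}

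\begin{proof}
As $L_k$ has index zero, there is a nonzero pair. Take any one, and normalize it by $\sup|\gamma|+|t|=1$, so that it is moderate. Put
\[
P=R_0(\beta,\gamma),\qquad B=\sup e^\rho|P|,\qquad c=-S_0K^{-2}(t+\ell(P)).
\]
Apply Lemma \ref{fourdim} (2) to $P-\ell(P)P_1$, and cut off the solution at $D-2$. This gives $b'$ with $|b'|+|db'|\lesssim Be^{-3\mu\rho}$. Set $\gamma''=\gamma-c\,d\Phi-db'$. By \eqref{est1}, \eqref{pert} and \eqref{Phi},
\[
\|\gamma''\|\lesssim\|\gamma''\w\tilde\psi\|_*\lesssim K^{-1}|c|+K^{-3}B+\delta^{1/4}\big(K^2|c|+B+\|\gamma''\|\big).
\]
Since $\beta$ is exact, $\la\beta_{0,2}\ra=0$. So $R_0(\beta,db)=0$ for every $b$ pulled back from $Z_1$, and
\[
P=c\,R_0(\beta,dG)+R_0(\beta,\gamma''),\qquad B\lesssim K^2(|c|+\|\gamma''\|).
\]
Together these give $\|\gamma''\|\lesssim K^{-1}|c|$ and $B\lesssim K^2|c|$. By the normalization, $|c|$ is bounded below by a power of $\delta$. Thus the linear functional $c$ is injective on the space of pairs. We take the generator with $c=1$, and \eqref{decomp} follows.

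It remains to compute $t=-K^2S_0^{-1}-\ell(P)$. The contributions of $\gamma''$ and $\beta'$ to $\ell(P)$ are $\lesssim K$. Since $dG\w G=\frac12d^c|g|^2\w dx^{23}$, the remaining contribution is
\[
C_2k\int_X\hat\nu\w d\chi\w dG\w G=\pm\tfrac12C_2{\rm Vol}(T)\,k\int_{Z_1}\chi_1\,\hat\nu\w dd^c|g|^2,
\]
with a fixed sign. Now \eqref{chi1} gives \eqref{tk}.
\end{proof}

By Proposition \ref{ALH} (3), we can choose $\nu\in\{\nu_+,\nu_-\}$ with $C_3Q(\nu)<0$. Then choose $\kappa_1$ with $C_3Q(\nu)\kappa_1^2=-2/S_0$. For large $D$, we get $t_0<0<t_{k_1}$.

On the space of all exact 2-forms, $L_k$ is an analytic family of Fredholm operators of index zero. It is invertible at $k=0$, because an exact $\gamma$ with $\gamma\w\psi=0$ satisfies $\int|\gamma|^2=-\int\gamma^2\w\varphi=0$. Hence
\begin{equation}\label{finite}
\text{$L_k$ is invertible for all but finitely many $k\in[0,k_1]$.}
\end{equation}
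So $t_k$ has finitely many zeros. Fix one, $k_*$, at which it changes sign.

\subsection{The quartic term}
In this subsection, $k=k_*$, $F=F_{k_*}$, $L=L_{k_*}$ and $\gamma=\gamma_{k_*}$, so that $L\gamma=0$. Put $J=\frac12F\w\gamma^2\in\Om_0$.

\begin{proposition}\label{landau}
Let $\gamma=da$, and let $a_2\in\Om_0$ solve $L\,da_2=J$. For large $D$,
\[
\frac16\int_Xa\w\gamma^3+2\int_Xa_2\w J\neq0 .
\]
\end{proposition}

\begin{proof}
The integrals do not depend on the choice of primitives. Take $a=\Phi+b'+a''$, where $a''$ is the primitive of $\gamma''$ from Proposition \ref{global}. By \eqref{est1} and \eqref{decomp}, the components $\xi=\la a_{0,1}\ra$ and $b=\la a_{1,0}\ra$ satisfy
\[
|\xi|+|d\xi|\lesssim e^{\mu\rho},\qquad|b|+|db|\lesssim K^2e^{-\mu\rho}.
\]
Next, $\gamma''\w\tilde\psi=R(\beta,\gamma)+\frac12\beta^2\w\gamma-d(\Phi+b')\w\tilde\psi$. By \eqref{beta} and the bounds for products, the first two terms have $[\,\cdot\,]_*\lesssim\delta K^5$. The last is $T$-invariant up to an error $\lesssim K^2e^{-\rho'}$. So \eqref{est2} gives
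\begin{equation}\label{osc}
|a^\circ|+[\gamma^\circ]\lesssim K^2e^{-0.9\rho'}\quad\text{on }X_1 .
\end{equation}
On $Y$, we therefore have $|a^\circ|\le\delta^{0.8}$ and the following bounds, in the sense of $\lesssim$.
\[
\begin{array}{c|ccc}
&|(\cdot)_{2,0}|&|(\cdot)_{1,1}|&f^{1/2}|(\cdot)_{0,2}|\\\hline
\beta&\delta^{0.66}&\delta K&\delta^{1.66}\\
\la\gamma\ra&K^2&K^{0.1}&0\\
\gamma^\circ&\delta^{-0.21}&\delta^{0.8}&\delta^{0.8}
\end{array}
\]

\emph{The first integral.} On $\{\rho\le0.9D\}$, split each of the four factors into its average and its oscillating part. The product of the averages involves $\xi$ three times and $b$ once, so it is $\lesssim K^2e^{2\mu\rho}\le K^{3.8}$. Terms with one oscillating factor integrate to zero. Terms with two or more are $o(1)$. Outside $Y$ this follows from \eqref{osc}. On $Y$, each such term has a factor of size $\delta^{0.8}$ and at most two factors $\gamma^\circ_{2,0}$, since two of these force the third factor to be $\gamma_{0,2}$.

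On $\{\rho\ge0.9D\}$, the form $a-\Phi_2$ and its differential are $\lesssim K^{-0.7}$, while $\Phi_2=O(K^{1.1})$. Therefore
\[
\int_Xa\w\gamma^3=K^4S_0^{-4}\int_{M_2}A\w(dA)^3+o(K^4).
\]
By Lemma \ref{quartic}, it remains to show that the second integral is $o(K^4)$.

\emph{The second integral.} Use Lemma \ref{fourdim} (1) to solve $db_2\w\psi_1=\frac12k\hat\nu\w\la\gamma\ra^2$ on $Z_1$, and cut off $b_2$ inside $Y$. Then $|b_2|+|db_2|\lesssim(K/\delta)e^{-N\rho/2}$. Up to $O(\delta^3)$, the form $E=J-L\,db_2$ equals
\[
R(\la\gamma\ra,\gamma^\circ)+\tfrac12R(\gamma^\circ,\gamma^\circ)+\tfrac12\beta\w\gamma^2+R(\beta,db_2)+db_2\w\big(\tfrac12\beta^2+\psi_1-\psi\big).
\]
The first term has average zero and $[\,\cdot\,]_*\lesssim K^2\delta^{0.8}$. By the table and \eqref{close}, the others are $\lesssim\delta^{0.59}$. Hence $\|E\|_*\lesssim\delta^{0.59}$. By Proposition \ref{branch}, we may take $a_2=b_2+a_3$ with $L\,da_3=E$ and $\sup|a_3|\lesssim K^2\delta^{0.59}$. The symmetry of $L$ gives
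\[
\int a_2\w J=2\int b_2\w J-\int b_2\w L\,db_2+\int a_3\w E .
\]
The first term involves only $\la J_{3,3}\ra$, which is $\lesssim\delta K^{1.2}$ by the table. The second involves only $(\psi-F^2/2)_{1,3}$, which is $\lesssim\delta^2e^\rho$. In the third, $|E|\lesssim(K/\delta)\delta^{0.59}$. So the three terms are $\lesssim K^{2.2}$, $K^2$ and $K^3\delta^{0.18}$, respectively.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Fix a large $D$. Let $\mathcal F(F)$ be the left side of \eqref{dDT}; it preserves $\Om_0\oplus\Om_1$. For $(k,c)$ near $(k_*,0)$, consider the equations
\[
\mathcal F(F_k+\beta_0+\beta_1)=tP_1,\qquad(\beta_1,\gamma)_{L^2}=c\,(\gamma,\gamma)_{L^2},
\]
for exact forms $\beta_j\in\Om_j$ and $t\in\R$. By Propositions \ref{branch} and \ref{cross}, their linearization is bijective. The implicit function theorem in H\"older spaces gives a unique small solution, analytic in $(k,c)$. Applying $\tau_1$ shows that $\beta_0$ is even in $c$, and that $\beta_1$ and $t$ are odd. So $t=c\,\tilde t(k,c^2)$ with $\tilde t$ analytic. Near $k_*$, $\tilde t(k,0)$ is a positive multiple of $t_k$, so it changes sign at $k_*$.

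At $k=k_*$, expand $\beta_0+\beta_1=c\gamma+c^2\gamma_{(2)}+c^3\gamma_{(3)}+\cdots$ and $t=t_{(3)}c^3+\cdots$. The equation gives $\gamma_{(2)}=da_2$ and
\[
L\gamma_{(3)}-F\w\gamma\w da_2-\tfrac16\gamma^3=t_{(3)}P_1 .
\]
Wedge with $a$ and integrate. The first term drops out, and Proposition \ref{landau} shows that $t_{(3)}\ne0$. Hence $\tilde t(k,c^2)=0$ can be solved for $c^2$ as an analytic function of $k$ which changes sign at $k_*$. For $k$ on one side of $k_*$, we get two solutions $F_k^\pm$ of \eqref{dDT} in the class $k[\hat\nu]$, corresponding to $\pm c\neq0$. They are smooth by elliptic regularity, are exchanged by $\tau_1$, and differ from each other and from $F_k$.

Since $\hat\nu$ represents $2\pi$ times the dual of a sum of cycles $T\times\mathbb P^1$, it is the real curvature form of a Hermitian line bundle on $X$. A form $F$ solves \eqref{dDT} for $\varphi$ if and only if $F/k$ solves it for $\varphi_r$ with $r=k^{-1/2}$. Let $\n_r$ and $\n_r^\pm$ have the real curvature forms $F_k/k$ and $F_k^\pm/k$.

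The family $F_k/k$ is analytic at $k=0$, where its wedge product with $\psi$ vanishes. This and \eqref{finite} prove (1). Statement (2) holds because $L\gamma=0$ and $L$ has index zero. Finally, shrink the interval so that $L_k$ is invertible on it. Then $\n_r$ is an isolated point of $\Mm_{G_2}$, and $\Mm_{G_2}$ has other points. This proves (3).
\end{proof}

\appendix
\section{The proof of Proposition \ref{ALH}}\label{app:ALH}
In this appendix, we use the Kummer construction of Biquard and Minerbe \cite{BM}, with Eguchi--Hanson spaces of a small scale $s$. We treat $Z_1$ and $Z_2$ together. On each of them, we write $(\zeta,w)$ for the complex coordinates, $\om$ for the K\"ahler form and $\rho=\Re\zeta$. Constants here are independent of $s$.

\subsection{The Eguchi--Hanson space}
On $\mathbb C^2/\pm1$, put
\[
r^2=|\zeta|^2+|w|^2,\quad h=\sqrt{r^4+s^4},\quad c=\frac{|\zeta|^2-|w|^2}{r^2},\quad\theta_\pm=\arg\zeta\pm\arg w,
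\]
and $\vartheta=d\theta_++c\,d\theta_-$. The K\"ahler form and the $L^2$ harmonic form are
\[
\om_{EH}=\tfrac14d(h\vartheta)=\tfrac14dd^c\big(r^2-\tfrac12s^4r^{-2}+O(s^8r^{-6})\big),\qquad\nu_{EH}=s^2d(\vartheta/h).
\]
The form $\nu_{EH}$ represents $\pm2\pi$ times the dual of the exceptional curve, and is asymptotic to $-s^2dd^cr^{-2}$.

Let $s=1$. Then $d^ch=(h-h^{-1})\vartheta$ and $d^cc=(1-c^2)d\theta_-$. Define $\Upsilon$ by $(4\om_{EH})^2=2h\Upsilon$. It pushes forward to a positive multiple of $dh\,dc$ on $\{h\ge1,\ |c|\le1\}$. Direct computation shows that $hc$ is harmonic, that $\Delta h=-8$, and that
\begin{align}
\nu_{EH}\w dd^c(hc)&=-dd^c(c/h)\w4\om_{EH}=2c\,(h^{-1}+h^{-3})\Upsilon,\label{e1}\\
\nu_{EH}\w dd^c|\zeta|^4&=\big(2c(1+c)+O(h^{-2})\big)\Upsilon,\label{e2}\\
(dd^c(h+hc))^2&=2(1+c)\big((1-3c)h^{-1}-(1+c)h^{-3}\big)\Upsilon,\label{e3}\\
(4\om_{EH})^2+(dd^c(hc))^2&=2\big((1-3c^2)h^{-1}-c^2h^{-3}\big)\Upsilon.\label{e4}
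\end{align}

\subsection{The metrics}
Assign a scale $s_q$ to each of the eight singular points $q$. On $Z_2$, take $s_q=s$. On $Z_1$, take $s_q=s$ if $y^2(q)=0$ and $s_q=2s$ if $y^2(q)=\pi$. Let $\varrho=\min(1,s+r)$, where $r$ is the distance to the singular points. Bounds $O(\varrho^j)$ are meant in scale-invariant H\"older norms. All choices below are made equivariantly.

We use the following uniform estimate for the glued metrics.
\begin{itemize}
\item[$(*)$] Let $\sigma=\pm\mu/2$ and $\phi=O(\varrho^{-3}e^{\sigma\rho})$. Then $\Delta u=\phi$ has a solution $u=O(\varrho^{-1}e^{\sigma\rho})$, where for $\sigma<0$ a bounded multiple of $\rho$ is allowed on the end. The same holds for $\Delta+\mu^2$, without the multiple of $\rho$.
\end{itemize}
For polynomial weights at infinity, this is \cite[Lemmas 1.1 and 1.2]{BM}. The proof by contradiction given there applies to our weights. It needs only that harmonic functions $O(r^{-1})$ vanish on the Eguchi--Hanson space and on $\R^4\setminus\{0\}$, and that solutions $O(r^{-1}e^{\mu\rho/2})$ near the singular points and $O(e^{\mu\rho/2})$ at infinity on the flat orbifold are constant. For $\sigma>0$, one normalizes $u$ to exclude the constants.

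Let $\Gamma_q$ be the Green function of the flat orbifold with pole $r^{-2}$ at $q$. On the end, it is a positive multiple of
\begin{equation}\label{green}
-\rho+\sum_{p\ne0}|p|^{-1}e^{-|p|\rho}\cos p\cdot(y-q).
\end{equation}
Away from the singular points, add $-\frac18\sum s_q^4dd^c\Gamma_q$ to the flat form. Near $q$, this differs from $\om_{EH}$ by $dd^c\big(O(s^4r^2)+O(s^8r^{-6})\big)$. Cut off the first term at $r\approx s$ and the second at a fixed radius. The result is a K\"ahler form $\om'$ whose volume form has relative error $O(s^8\varrho^{-4}e^{-\rho})$, which is $O(s^7\varrho^{-3}e^{-\rho})$.

In the weighted norm, the quadratic term of the Monge--Amp\`ere equation has norm $O(s^{-3})$. So $(*)$ and the contraction principle give the Ricci-flat form
\[
\om=\om'+dd^cu,\qquad dd^cu=O(s^7\varrho^{-3}e^{-\mu\rho/2}).
\]
In particular, $\om=\om_{EH}+O(s^4)$ near each $q$.

On the end, we expand the potential by separation of variables. Harmonic modes independent of $w$ are pluriharmonic and can be dropped. This gives the decay in (4) and the expansion in (1). The coefficients $c_p$ agree up to $O(s^7)$ with those coming from \eqref{green}. Since $\sum s_q^4\cos y^2(q)=-60s^4$, we get $c_*\ne0$. The symmetry $w\mapsto-w$ shows that $c_{(0,1,0)}=c_{(0,-1,0)}$. This proves (1).

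\subsection{The constant $Q$}
Let $\Sigma_\pm$ be the set of the four singular points of $Z_1$ with $\cos y^2=\pm1$, and let $\epsilon_q=\cos Ny^3(q)\in\{1,-1\}$. Patch $-\sum_{\Sigma_\pm}\epsilon_qs_q^2dd^c\Gamma_q$ with the forms $\epsilon_q\nu_{EH}$ in the same way. The trace of the result is $O(s^6\varrho^{-4})$. By $(*)$, we can correct it by $O(s^5\varrho^{-3})$ to a closed primitive $(1,1)$-form $\nu_\pm$. It satisfies
\[
\nu_\pm=\epsilon_q\nu_{EH}+O(s^2)\ \text{ near }q\in\Sigma_\pm,\qquad\nu_\pm=O(s^2e^{-N\rho})\ \text{ elsewhere}.
\]
The decay holds because the potential is odd under $\tau_3$. By \eqref{green}, the coefficient of $e^{-N\rho}\cos Ny^3$ in the potential is nonzero for small $s$. The norm of $dd^c$ of this function is a constant times $e^{-N\rho}$. This proves (2).

Near $q\in\Sigma_\pm$, we have $\cosh\rho\cos y^2=\pm\big(1+\frac14r^2c+\frac14\Re(\zeta^2-w^2)\big)+O(r^4)$. Replace $r^2c$ by $hc$, and cut off the last term at $r\approx s$. The Laplacian of the result is $O(s^4\varrho^{-2})$. So $(*)$ gives $U$, with
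\[
dd^cU=\pm\tfrac14dd^c(hc)+O(\varrho)\quad\text{near }q\in\Sigma_\pm .
\]
By \eqref{e1} and $(*)$, we have $\chi_{\nu_\pm}=\mp\epsilon_qs_q^2c/h+O(s^2\varrho^{-1})$ near $q\in\Sigma_\pm$, and $\chi_{\nu_\pm}=O(s^2\varrho^{-1})$ elsewhere. Also $dd^c|g|^2=\mu^4dd^c|\zeta|^4+O(\varrho^4)$ near each $q$. By \eqref{e2}, the main term of the integrand of $Q$ is a positive multiple of $\mp s_q^4c^2(1+c)h^{-1}dh\,dc$. Hence
\[
Q(\nu_\pm)=\mp C_\pm s^4\log(1/s)+O(s^4),\qquad C_\pm>0 .
\]
This proves (3) for small $s$.

\subsection{The quartic integral}
On $Z_2$, normalize $v$ to be asymptotic to $v_0=\cosh\mu\rho=1+\frac12\mu^2\rho^2+O(r^4)$. Near the singular points, replace $\rho^2$ by
\[
\phi=\tfrac14h(1+c)+\tfrac12\Re\zeta^2,
\]
which has the same Laplacian. As for $U$, the estimate $(*)$ gives $v=v_0+O(s^4r^{-2})$ for $r\ge s$, and $v=1+\frac12\mu^2\phi+O(s^3)$ where $r/s$ is bounded. On the end, $v$ is a function of $\rho$ up to $O(s^4e^{-\rho})$.

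Let $j\in\{2,3\}$. By Stokes' theorem, $\int(dd_j^cv)^2=0$, so
\[
I_j:=\int v^2(dd_j^cv)^2=\int(v^2-1)(dd_j^cv)^2 .
\]
On $\{r^2\ge Hs^2\}$, write $dd^c_jv=\Psi+d\sigma$, where $\Psi$ is $dd_j^cv_0$ for the flat structure and $\sigma=O(s^4r^{-3})$. The form $\Psi$ is a function of $\rho$ times $d\rho\w dy'^j$. So $\Psi^2=0$, and $(v_0^2-1)\Psi$ is closed.

Thus $2(v_0^2-1)\Psi\w d\sigma$ integrates over this region to a boundary term. After division by $s^6$, it tends as $s\to0$ to the corresponding term on the Eguchi--Hanson space. That term has the form $CH+O(H^{-1})$, because all expansions there are in powers of $r^{-4}$. The other terms of the integrand are $O(s^8r^{-6})$ and decay exponentially on the end, so they contribute $O(s^6/H)$. Letting $s\to0$ and then $H\to\infty$, we see that $s^{-6}I_j$ tends to a positive multiple of the constant term, as $H\to\infty$, of
\[
\int_{\{h\le H\}}\phi\,(dd_j^c\phi)^2
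\]
on the Eguchi--Hanson space with $s=1$.

For $j=2$, the complex structure is that of the resolution. Then $\Re\zeta^2$ is pluriharmonic and has torus average zero. By \eqref{e3}, the integral is a positive multiple of
\[
\int_1^H\!\!\int_{-1}^1(1+c)^2\big(1-3c-(1+c)h^{-2}\big)\,dc\,dh=-\frac43H-\frac83+\frac4H .
\]

For $j=3$, the function $h/4$ is a K\"ahler potential, $dd_3^ch=4\om_3$, since it is a multiple of the moment map of the circle action rotating $\om_3$ and $\om_1$ \cite{HKLR}. The harmonic function $\phi-h/4$ is a combination of the hyperk\"ahler moment maps of ${\rm SU}(2)$. So $dd^c_3(\phi-h/4)$ is the differential of the dual of a Killing field in $\mathfrak{su}(2)$. Up to ${\rm SU}(2)$, it is a multiple of $dd^c(hc)$, and the multiple is $\frac14$ because $(dd^c_3\phi)^2\to0$ at infinity. Hence $16(dd_3^c\phi)^2$ is given by \eqref{e4}, up to ${\rm SU}(2)$. This density has components of spin 0 and 2 only, whereas $\phi-h/4$ has spin 1. The integral is therefore a positive multiple of
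\[
\int_1^H\!\!\int_{-1}^1\big(1-3c^2-c^2h^{-2}\big)\,dc\,dh=-\frac23+\frac2{3H}.
\]
Both constant terms are negative, so $I_2+I_3<0$ for small $s$. This proves (4). \qed

\section{Notation}\label{app:not}
\begin{center}
\begin{tabular}{|l|l|}
\hline
Notation & Meaning\\\hline\hline
$\mu,\ N$ & The slow and fast rates, $10^{-4}$ and $100$\\
$D,\ \delta,\ K$ & The length of the neck, $e^{-D}$ and $e^{\mu D}$\\
$X_1,\ X_2,\ Y$ & The regions $\rho\le D-1$, $\rho\ge1$ and $\rho\le D/10$\\
$\Om_0,\ \Om_1$ & Forms with the symmetry of $\nu$ and of the kernel\\
$\beta_{j,l}$ & The component of degree $j$ along $Z_1$ and $l$ along $T$\\
$\la\beta\ra,\ \beta^\circ$ & The average over $T$ and the remainder\\
$\lesssim$ & Inequality up to arbitrarily small powers of $1/\delta$\\
$f,\ \tilde\psi$ & $1+k^2|\nu|^2/2$ and $\psi-k^2\hat\nu^2/2$\\
\hline
\end{tabular}
\end{center}

\end{document}
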